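\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\STAT}{\mathrm{STAT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Optimal SQ Lower Bounds for Robustly\\
Learning Discrete Product Distributions and Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Kane and Sun proved that, under $\eps$-contamination, efficient Statistical
Query (SQ) algorithms can neither estimate the mean of a binary product distribution to
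$\ell_2$-error $o(\eps\sqrt{\log(1/\eps)})$ nor learn a ferromagnetic high-temperature Ising
model to total variation distance $o(\eps\log(1/\eps))$. We give one short, self-contained
proof of both results. The hard distribution is given by a formula: it is the uniform
density plus a linear combination of noisy copies of a single tail indicator, with Lagrange
interpolation weights. The argument needs no orthogonal polynomial estimates, no pointwise
bounds on binomial probabilities, and no concentration inequalities for Ising models. It also
improves the quantitative form of both lower bounds.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

\paragraph{Robust Statistics and Information-Computation Tradeoffs}
A robust estimator has to work when a small fraction of its data is arbitrary. Since
\cite{DKKLMS16,LRV16}, efficient estimators with dimension-independent error have been found
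for many high-dimensional models. Their error often exceeds the statistical optimum by a power
of $\log(1/\eps)$, where $\eps$ is the fraction of outliers. For Gaussians, \cite{DKS17} showed
that SQ algorithms cannot avoid this loss. Diakonikolas, Kane and Sun~\cite{DKS22} then showed
the same for two families on the hypercube. Most of their proof goes into constructing a
corrupted distribution whose low-degree moments are exactly those of the uniform distribution.
The purpose of this paper is to make that step short.

\paragraph{Statistical Query (SQ) Model}
In the model of Kearns~\cite{Kea98}, extended to problems over distributions
in~\cite{FGR13}, an algorithm sees no samples. It asks for expectations of bounded functions and
receives them up to an additive tolerance. A lower bound says that the algorithm needs either
many queries or a very small tolerance.

\paragraph{Contamination Model}
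As in~\cite{DKS22}, corruption is measured in total variation distance.

\begin{definition}[TV-contamination]
For $0<\eps<1/2$, an \emph{$\eps$-corruption} of a distribution $P$ is any distribution $A$
with $\dtv(A,P)\le\eps$.
\end{definition}

\subsection{Problems of Interest and Our Results}

In the next two statements, $\eps\to0$ and the dimension $M$ is at least a large constant
times $\log^{5/4}(1/\eps)$.

\paragraph{Robust Mean Estimation for a Binary Product Distribution}
The mean of a distribution on $\{0,1\}^M$ with independent coordinates can be robustly
estimated to $\ell_2$-error $\Theta(\eps)$. In polynomial time, \cite{DKKLMS16} achieves
$O(\eps\sqrt{\log(1/\eps)})$.

\begin{theorem}[Binary Products, Informal; \cite{DKS22}]\label{thm:prod}
An SQ algorithm that estimates the mean of every binary product distribution on $\{0,1\}^M$
from an $\eps$-corruption, to $\ell_2$-error $o(\eps\sqrt{\log(1/\eps)})$, needs
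$2^{M^{\Omega(1)}}$ queries or a query of tolerance $M^{-\omega(1)}$.
\end{theorem}

\paragraph{Robustly Learning a Ferromagnetic High-Temperature Ising Model}
An Ising model on $\{\pm1\}^M$ has mass function proportional to
$\exp(\sum_{i<j}J_{ij}x_ix_j)$, for a symmetric matrix $J$ with zero diagonal. It is
ferromagnetic if all $J_{ij}\ge0$, and high-temperature if $\max_i\sum_j|J_{ij}|$ is at most a
constant smaller than $1$. The optimal total variation error is again $\Theta(\eps)$, and the
efficient algorithm of~\cite{DKSS21} achieves $O(\eps\log(1/\eps))$.

\begin{theorem}[Ising Models, Informal; \cite{DKS22}]\label{thm:ising}
An SQ algorithm that learns every ferromagnetic high-temperature Ising model on $\{\pm1\}^M$
from an $\eps$-corruption, to total variation distance $o(\eps\log(1/\eps))$, needs
$2^{M^{\Omega(1)}}$ queries or a query of tolerance $M^{-\omega(1)}$.
\end{theorem}

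We derive both from Theorem~\ref{thm:main}, which also implies their detailed versions
\cite[Theorems 4.3 and 5.4]{DKS22}. Those versions hide a signal of strength $\delta$ on $m$ of
the $M=3m^{5/4}$ coordinates, and concern queries of tolerance $\sqrt{2\tau}$, where
$\tau=\Theta(M^{-(k+1)/5}\delta)$. Up to constant factors, the parameters compare as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
 & \cite{DKS22} & Theorem~\ref{thm:main}\\ \hline
$\delta$, product distributions & $\eps\sqrt{\log(1/\eps)}/k^2$ & $\eps\sqrt{\log(1/\eps)}/k$\\
$\delta$, Ising models & $\eps\log(1/\eps)/k^3$ & $\eps\log(1/\eps)/k^2$\\
$m$ must be at least & $\log^3(1/\eps)+k^2/\log(1/\delta)$ & $\log(1/\eps)$\\
number of queries & $2^{\Omega(M^{2/5})}M^{-(k+1)/5}$ & $2^{\Omega(M^{3/5})}M^{-(k+1)/5}$
\end{tabular}
\end{center}

\subsection{Technical Overview}

We keep the outer structure of~\cite{DKS22}, which builds on~\cite{DFTWW15}. It suffices to find
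a symmetric distribution $A$ on $\{\pm1\}^m$ that is $\eps$-close to the model and has no
low-degree Fourier coefficients. One then hides $A$ on a random set of coordinates.

To find $A$, \cite{DKS22} follows~\cite{DKS17} and adds a polynomial to the law of $\sum_ix_i$
on a central window. Bounding this polynomial takes a Legendre expansion, a comparison of sums
with integrals, and separate derivative estimates for the two models. Nonnegativity takes
pointwise estimates for binomial coefficients, and the Ising case uses concentration under
Dobrushin's condition. Recently, Kamath, Majid, Moitra, Mouzakis and Ullman~\cite{KMMMU26} gave a
moment-matching lemma for the biased binomial with any number of trials, in order to study
learning from untrusted batches. They also use a polynomial correction. General bounds on the
distance to $k$-wise uniformity~\cite{OZ18} do not suffice here, because they do not give the
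logarithmic gain.

Our construction starts from a bounded function and applies only averaging operators to it.
Write $d=1$ for product distributions and $d=2$ for Ising models. There are three steps.
\begin{enumerate}
\item The model has density $1+\theta g$ up to an $L_1$-error $O(\theta^2)$, where
$\theta=\Theta(\delta)$ and $g$ is homogeneous of degree $d$. This error is far below $\eps$.
\item Let $\phi$ be the suitably signed and centered indicator that $|\sum_ix_i|$ is of order at
least $\sqrt{m\log(1/\eps)}$. Its lowest Fourier level is $ag$, where $a$ exceeds $\|\phi\|_1$
by a factor of order $\log^{d/2}(1/\eps)$. Applying the noise operator $T_\rho$ with
$\rho^da=\theta$ suppresses the other levels. So $T_\rho\phi$ is a \emph{bounded} substitute for
$\theta g$.
\item Each Fourier coefficient of $T_\rho\phi$ is a monomial in $\rho$. Interpolation at $k$
nodes $\rho_j$ therefore gives weights $w_j$, of total size $O((k\rho)^d)$, for which
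\[
A=1+T_\rho\phi-\sum_{j=1}^k w_jT_{\rho_j}\phi
\]
has no Fourier coefficients of degrees $1,\dots,2k$.
\end{enumerate}
Noise increases neither the $L_\infty$-norm nor the $L_1$-norm. The first fact gives $A\ge0$.
The second bounds the cost of the correction by
$O((k\rho)^d\|\phi\|_1)=O(k^d\theta/\log^{d/2}(1/\eps))$, as required.

The tools have a long history. Signed combinations of noise operators isolate Fourier levels in
the Bourgain--Milman proof of Pisier's inequality~\cite{BM87}, in the explicit filters
of~\cite{IRRRY21}, and in~\cite{EI20}. Our half-integer nodes are those of the classical
differentiation formula for functions of exponential type~\cite{Boa54}. Tail events are the
standard tight examples for the level-1 inequality~\cite{OD14}. Our contribution is to combine
these ideas into the formula for $A$.

\section{Preliminaries}

\paragraph{Notation}
Logarithms are natural. We identify a bit $b$ with the sign $2b-1$. On $\{\pm1\}^m$ and
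$\{\pm1\}^M$, the symbols $\E$, $\Pr$, $\ip{\cdot}{\cdot}$ and $\|\cdot\|_q$ refer to the uniform
measure, and a distribution is identified with its density. Thus the uniform distribution is the
function $1$, the expectation of $f$ under $P$ is $\ip{f}{P}$, and
$\dtv(P,Q)=\frac12\|P-Q\|_1$. A function is \emph{symmetric} if it is invariant under
permutations of the coordinates. The letters $S,S'$ denote $m$-element subsets of $[M]$. For $F$
on $\{\pm1\}^m$, we define $F_S$ on $\{\pm1\}^M$ by $F_S(x)=F((x_i)_{i\in S})$.

\paragraph{The Noise Operator}
Let $f^{=n}$ be the homogeneous part of degree $n$, or \emph{level $n$}, of the multilinear
expansion of $f$. Distinct monomials are orthonormal. For $0\le\rho\le1$, let $T_\rho f(x)$ be
the expectation of $f(y)$, where independently each $y_i$ equals $x_i$ with probability $\rho$
and is uniform otherwise. It is immediate (see~\cite{OD14}) that $T_\rho$ preserves symmetry and
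that
\begin{equation}\label{eq:noise}
T_\rho f=\sum_n\rho^nf^{=n},\qquad \|T_\rho f\|_\infty\le\|f\|_\infty,\qquad
\|T_\rho f\|_1\le\|f\|_1 .
\end{equation}

\paragraph{Statistical Query Algorithms}
Given a query $f:\{\pm1\}^M\to[-1,1]$, a $\STAT(\sigma)$ oracle for a distribution $D$ returns a
number within $\sigma$ of $\ip{f}{D}$. An SQ algorithm may be adaptive and randomized, and its
number of queries is counted in the worst case. It solves a task if it succeeds with probability
at least $2/3$ for every allowed input and every valid oracle.

\section{Generic Discrete SQ Lower Bound}\label{sec:generic}

This section contains no new idea and is included to keep the paper self-contained.
Lemma~\ref{lem:corr} is the exact-matching case of \cite[Lemma 3.8]{DKS22}, and
Proposition~\ref{prop:generic} is the averaging argument of~\cite{Szo09,FGR13}.
Assume $M\ge3m^{5/4}$, and put $\eta=(e/3)^{m^{3/4}}$.

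\begin{claim}\label{clm:overlap}
For fixed $S$, at most an $\eta$ fraction of the sets $S'$ satisfy $|S\cap S'|\ge m^{3/4}$.
\end{claim}
\begin{proof}
Let $r=\lceil m^{3/4}\rceil$. A union bound over the $r$-element subsets of $S$ bounds the
fraction by $\binom mr(m/M)^r\le(em^2/(rM))^r\le(e/3)^r$.
\end{proof}

\begin{lemma}[Correlation Lemma]\label{lem:corr}
Let $A$ be a symmetric density on $\{\pm1\}^m$ with $A^{=n}=0$ for $1\le n\le\ell$ and
$\|A-1\|_2^2\le\beta$. Then $|\ip{A_S-1}{A_{S'}-1}|\le\beta\,(|S\cap S'|/m)^{\ell+1}$.
\end{lemma}
\begin{proof}
Let $s=|S\cap S'|$, and let $\alpha_n$ be the common coefficient of the degree-$n$ monomials of
$A$. The inner product equals $\sum_{n>\ell}\binom sn\alpha_n^2$. Now use
$\binom sn\le(s/m)^n\binom mn$ and $\sum_{n>\ell}\binom mn\alpha_n^2\le\beta$.
\end{proof}

\begin{proposition}[Generic SQ Hardness]\label{prop:generic}
Let $A$ be as in Lemma~\ref{lem:corr}, with $\beta>0$, and let $\tau\ge\beta m^{-(\ell+1)/4}$.
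Consider an algorithm making at most $N$ queries, and let $Y$ be its output when each query $f$
is answered by $\E f$. There are $\STAT(\sqrt{2\tau})$ oracles for the distributions $A_S$ such
that, for uniformly random $S$ and the same internal randomness, the output on $A_S$ differs from
$Y$ with probability at most $N\beta\eta/\tau$.
\end{proposition}
\begin{proof}
Call $S$ \emph{bad} for a query $f$ if $|\ip{f}{A_S-1}|>\sqrt{2\tau}$. Suppose that a fraction
$b>0$ of all sets is bad for $f$. Let $F$ be the average over the bad sets of $\pm(A_S-1)$, with
each sign chosen to make the inner product with $f$ positive. By Claim~\ref{clm:overlap}, two
independent random bad sets share at least $m^{3/4}$ elements with probability at most $\eta/b$.
Hence, by Cauchy--Schwarz and Lemma~\ref{lem:corr},
\[
2\tau<\ip{f}{F}^2\le\|F\|_2^2\le\beta m^{-(\ell+1)/4}+\beta\eta/b\le\tau+\beta\eta/b ,
\]
so $b\le\beta\eta/\tau$.

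The oracle for $A_S$ answers $\E f$ unless $S$ is bad for $f$, in which case it answers exactly.
Fix the internal randomness. The run that produces $Y$ then asks at most $N$ fixed queries, and
the run on $A_S$ is identical unless $S$ is bad for one of them. A union bound finishes the proof.
\end{proof}

\section{SQ Lower Bounds for Product Distributions and Ising Models}\label{sec:main}

We use the same hard instances as~\cite{DKS22}.

\begin{definition}[SQ-Hard Instances]\label{def:hard}
Let $m\ge2$ and $0<\delta\le1/6$. For $d=1$, let $P$ be the distribution of $m$ independent bits
of mean $1/2+\delta/\sqrt m$. For $d=2$, let $P$ be the Ising model on $\{\pm1\}^m$ with
$J_{ij}=\delta/m$ for all $i\ne j$. The hard instances are the distributions $P_S$.
\end{definition}

Each $P_S$ is a product distribution if $d=1$, and a ferromagnetic high-temperature Ising model
if $d=2$. To treat the two cases together, define on $\{\pm1\}^m$
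\[
Z=\frac1{\sqrt m}\sum_ix_i,\qquad
g=\begin{cases}Z&\text{if }d=1,\\
\frac12(Z^2-1)=\frac1m\sum_{i<j}x_ix_j&\text{if }d=2.\end{cases}
\]
Then $\E g=0$ and $1/4\le\|g\|_2^2\le1$. In both cases
\[
P=e^{\theta g}/\E e^{\theta g}\qquad\text{for some }\theta\in[\delta,3\delta],
\]
namely $\theta=\sqrt m\operatorname{artanh}(2\delta/\sqrt m)$ for $d=1$ and $\theta=\delta$ for
$d=2$. The next lemma is all that we need to know about the models.

\begin{lemma}[Linearization]\label{lem:lin}
We have $\E e^{|g|/2}\le2$ and $\|P-1-\theta g\|_1\le16\theta^2$.
\end{lemma}
\begin{proof}
Recall that $\E e^{sZ}=\cosh^m(s/\sqrt m)\le e^{s^2/2}$. With $G$ a standard Gaussian, this gives
$\E e^{Z^2/4}=\E_G\E e^{GZ/\sqrt2}\le\E_Ge^{G^2/4}=\sqrt2$. The first claim follows from
$|g|\le(Z^2+1)/2$. Next, let $R=e^{\theta g}-1-\theta g$. Since $\theta\le1/2$, comparing power
series gives $0\le R\le4\theta^2e^{|g|/2}$. Also $e^{\theta g}=(1+\E R)P$. So
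$P-1-\theta g=R-P\,\E R$, which has $L_1$-norm at most $2\E R\le16\theta^2$.
\end{proof}

To pass from testing to learning, we need distinct instances to be far apart.

\begin{lemma}[Separation]\label{lem:sep}
If $|S\cap S'|\le m/2$ and $\delta$ is below a small universal constant, then
$\dtv(P_S,P_{S'})=\Omega(\delta)$. For $d=1$, the means of $P_S$ and $P_{S'}$ are at
$\ell_2$-distance at least $\delta$.
\end{lemma}
\begin{proof}
Let $F=g_S-g_{S'}$. At most half of the monomials of $g_S$ occur in $g_{S'}$, so
$\|F\|_2^2\ge\|g\|_2^2\ge1/4$. Lemma~\ref{lem:lin} gives $\|F\|_4=O(1)$. By H\"older's
inequality, $\|F\|_1\ge\|F\|_2^3/\|F\|_4^2=\Omega(1)$. Therefore
$\|P_S-P_{S'}\|_1\ge\theta\|F\|_1-32\theta^2=\Omega(\delta)$. For $d=1$, the means differ by
$\delta/\sqrt m$ in at least $m$ coordinates.
\end{proof}

We can now state the main theorem.

\begin{theorem}[SQ Lower Bounds for Robust Testing and Learning]\label{thm:main}
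There are universal constants $c,C>0$ with the following property. Let $d\in\{1,2\}$, let $k\ge1$
be an integer, and let $0<\eps<1/2$. Suppose that
\[
m\ge C\log(1/\eps),\qquad M\ge3m^{5/4},\qquad
0<\delta\le\frac{c\,\eps\log^{d/2}(1/\eps)}{k^d},\qquad \tau\ge\delta m^{-k/2}.
\]
Each of the following tasks, in which $S$ is unknown, requires at least
$\frac{\tau}{36\delta}(3/e)^{m^{3/4}}$ queries to $\STAT(\sqrt{2\tau})$.
\begin{itemize}
\item[(a)] Distinguish the uniform distribution on $\{\pm1\}^M$ from an $\eps$-corruption of $P_S$.
\item[(b)] Given an $\eps$-corruption of $P_S$, output a distribution within total variation
distance $c\delta$ of $P_S$.
\item[(c)] For $d=1$, given an $\eps$-corruption of $P_S$, output the mean of $P_S$ to
$\ell_2$-error $c\delta$.
\end{itemize}
\end{theorem}

The proof combines Section~\ref{sec:generic} with the following proposition, which is proved in
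Section~\ref{sec:mm}.

\begin{proposition}[Moment Matching]\label{prop:mm}
Let $k\ge1$ be an integer, $0<\eps<1/2$ and $L=\log(1/\eps)$. If $m\ge L$ and
$\theta\le\eps L^{d/2}/(500k^d)$, then there is a symmetric density $A$ on $\{\pm1\}^m$ such that
\begin{itemize}
\item[(i)] $A^{=n}=0$ for $1\le n\le2k$,
\item[(ii)] $\dtv(A,P)\le\eps$, and
\item[(iii)] $\|A-1\|_2^2\le4\theta$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c\le1/1500$, so that $\delta\le c$ and Proposition~\ref{prop:mm} applies. Take $C\ge1$ large
enough that $m\ge12^4$. Each $A_S$ is an $\eps$-corruption of $P_S$. Since
$\tau\ge12\delta m^{-(2k+1)/4}$, Proposition~\ref{prop:generic} applies with $\ell=2k$ and
$\beta=12\delta$. For an algorithm with $N$ queries, put $q=12N\delta\eta/\tau$. We must show that
$q\ge1/3$.

In task (a), $Y$ is the answer ``uniform'' with probability at least $2/3$. On $A_S$ with random
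$S$, the algorithm therefore errs with probability at least $2/3-q$. So $q\ge1/3$.

In tasks (b) and (c), if $c$ is small enough, Lemma~\ref{lem:sep} shows that one output can be
correct for both $S$ and $S'$ only when $|S\cap S'|>m/2\ge m^{3/4}$. As $Y$ is independent of $S$,
Claim~\ref{clm:overlap} shows that $Y$ is correct with probability at most $\eta\le1/3$. The
algorithm succeeds with probability at most $\eta+q$, so again $q\ge1/3$.
\end{proof}

\paragraph{Recovering the Statements of \cite{DKS22}}
Let $M=3m^{5/4}$ and $k\ge2$. Then $m^{-k/2}\le(16/m)^{(k-1)/4}M^{-(k+1)/5}$, so
$\tau=\Theta(M^{-(k+1)/5}\delta)$ is allowed in Theorem~\ref{thm:main} once $C$ is large. The
query bound becomes $2^{\Omega(M^{3/5})}M^{-(k+1)/5}$. Part (a) thus gives
\cite[Theorems 4.3 and 5.4]{DKS22}, with the improvements tabulated above. Parts (b) and (c) give
the corresponding learning bounds. When $\delta\ge2\eps/c$, the triangle inequality extends (b) to
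learning the corrupted input itself to distance $c\delta/2$. This is the formulation of
\cite[Theorems B.3 and C.1]{DKS22}, whose proofs likewise take $\delta/\eps$ large.

\begin{proof}[Proof of Theorems~\ref{thm:prod} and~\ref{thm:ising}]
Let $L=\log(1/\eps)$, and suppose the error is $\alpha\eps L^{d/2}$ with $\alpha\to0$. Choose
\[
k=\lfloor\min(\alpha^{-1/4},\sqrt L)\rfloor,\qquad m=\lfloor(M/3)^{4/5}\rfloor,\qquad
\delta=c\eps L^{d/2}/k^d,\qquad\tau=\delta m^{-k/2}.
\]
The error is $o(\delta)$, so part (b) or (c) of Theorem~\ref{thm:main} applies. Since
$k\to\infty$, we have $\sqrt{2\tau}=M^{-\omega(1)}$. Since $k\le\sqrt m$, the query bound is
$2^{\Omega(M^{3/5})}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:mm}}\label{sec:mm}

We first construct a bounded function whose lowest level is large compared with its $L_1$-norm.

\begin{lemma}[Tail Function]\label{lem:tail}
Suppose $m\ge L=\log(1/\eps)\ge32$. There are a number $p\ge\sqrt\eps$ and a symmetric function
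$\phi$ on $\{\pm1\}^m$, with nonzero levels only among $d,d+2,d+4,\dots$, such that
\[
\|\phi\|_\infty\le\tfrac12,\qquad\|\phi\|_1\le p,\qquad
\phi^{=d}=ag\ \text{ with }\ a\ge pL^{d/2}/64 .
\]
\end{lemma}
\begin{proof}
Put $t=\sqrt{L/2}$, so that $4\le t\le\sqrt m$, and define
\[
p=\Pr[|Z|\ge t/2],\qquad h=\operatorname{sign}(Z)^d\,\mathbf 1[|Z|\ge t/2],\qquad
\phi=\tfrac12(h-\E h).
\]
Either $\E h=0$ (if $d=1$) or $h$ takes values in $\{0,1\}$ (if $d=2$), and the two norm bounds
follow. The function $\phi$ has mean zero and satisfies $\phi(-x)=(-1)^d\phi(x)$, so its levels are
as claimed. By symmetry, $\phi^{=d}=ag$ for some $a$. Wherever $h\ne0$ we have
$hg\ge(t/4)^d\ge L^{d/2}/32$. Since $\|g\|_2\le1$,
\[
a=\frac{\ip{\phi}{g}}{\|g\|_2^2}=\frac{\E[hg]}{2\|g\|_2^2}\ge\frac{pL^{d/2}}{64}.
\]

It remains to bound $p$. Under the density $Q=\prod_i(1+tx_i/\sqrt m)$, the variable $Z$ has mean
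$t$ and variance at most $1$. By Chebyshev's inequality, $Q$ gives the event $Z\ge t/2$
probability at least $3/4$. Cauchy--Schwarz now yields
\[
(3/4)^2\le\Pr[Z\ge t/2]\,\|Q\|_2^2=\frac p2\Big(1+\frac{t^2}m\Big)^m\le\frac p2\,e^{t^2}
=\frac{p}{2\sqrt\eps}. \qedhere
\]
\end{proof}

Next we choose the weights. The nodes are $\rho_j=(j-\frac12)/k\in(0,1)$ for $j=1,\dots,k$.

\begin{lemma}[Interpolation Weights]\label{lem:weights}
For $0\le\rho\le1/(2k)$, there are real numbers $w_1,\dots,w_k$ with
\[
\sum_jw_j\rho_j^n=\rho^n\quad\text{for }n=d,d+2,\dots,d+2k-2,
\qquad\text{and}\qquad\sum_j|w_j|\le7(k\rho)^d .
\]
\end{lemma}
\begin{proof}
Define
\[
w_j=\Big(\frac{\rho}{\rho_j}\Big)^d\prod_{i\le k,\ i\ne j}\frac{\rho_i^2-\rho^2}{\rho_i^2-\rho_j^2}.
\]
The identities are Lagrange's formula for $1,y,\dots,y^{k-1}$ at the nodes $\rho_j^2$, evaluated at
$y=\rho^2$ and multiplied by $\rho^d$.

Write $u_i=i-\frac12$ for all $i\ge1$. Divide Euler's product
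$\cos\pi u=\prod_{i\ge1}(1-u^2/u_i^2)$ by its $j$th factor and let $u\to u_j$. This gives
$\prod_{i\ne j}|1-u_j^2/u_i^2|=\pi u_j/2$. The factors with $i>k$ lie in $(0,1)$, so dropping them
increases the product. As $0\le\rho_i^2-\rho^2\le\rho_i^2$, we obtain
\[
|w_j|\le\Big(\frac{k\rho}{u_j}\Big)^d\prod_{i\le k,\ i\ne j}\frac1{|1-u_j^2/u_i^2|}
\le\frac{2(k\rho)^d}{\pi u_j^{d+1}}\le\frac{4(k\rho)^d}{\pi u_j^2}.
\]
Finally, $\sum_{j\ge1}u_j^{-2}=\pi^2/2$ and $2\pi<7$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mm}]
Since $\eps L^d\le1$, we have $\theta\le\sqrt\eps/500$. So Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:lin}
\|P-1-\theta g\|_1\le\eps/2\qquad\text{and}\qquad\|P-1\|_1\le2\theta .
\end{equation}
If $\theta\le\eps$, take $A=1$. Otherwise $L^{d/2}>500$, and Lemma~\ref{lem:tail} supplies $\phi$,
$p$ and $a$. Define $\rho>0$ by $\rho^da=\theta$. Then
\begin{equation}\label{eq:rho}
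7(k\rho)^d=\frac{7k^d\theta}{a}\le\frac{7\cdot64}{500}\cdot\frac\eps p\le\frac\eps p\le\sqrt\eps .
\end{equation}
In particular $k\rho\le1/2$, so Lemma~\ref{lem:weights} supplies weights with
$\sum_j|w_j|\le\eps/p\le1$. Set
\[
A=1+T_\rho\phi-\sum_{j=1}^kw_jT_{\rho_j}\phi .
\]
This function is symmetric and has mean $1$. By \eqref{eq:noise},
$\|A-1\|_\infty\le\frac12(1+\sum_j|w_j|)\le1$. Hence $A$ is a density.

\emph{(i)} For $n\ge1$ we have $A^{=n}=(\rho^n-\sum_jw_j\rho_j^n)\,\phi^{=n}$. When $n\le2k$, the
first factor vanishes if $n\equiv d\pmod2$, and the second vanishes otherwise.

\emph{(ii)} The choice of $\rho$ gives $T_\rho\phi-\theta g=\sum_{n\ge d+2}\rho^n\phi^{=n}$. By
orthogonality and \eqref{eq:rho}, its $L_2$-norm, and hence its $L_1$-norm, is at most
$\rho^{d+2}\le\rho^{2d}\le\eps/49$. Using \eqref{eq:noise} and \eqref{eq:lin},
\[
\|A-P\|_1\le\|T_\rho\phi-\theta g\|_1+\sum_j|w_j|\,\|\phi\|_1+\|P-1-\theta g\|_1
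\le\frac\eps{49}+\eps+\frac\eps2\le2\eps .
\]

\emph{(iii)} Since $\|A-1\|_\infty\le1$, part (ii) and \eqref{eq:lin} give
$\|A-1\|_2^2\le\|A-1\|_1\le2\eps+2\theta\le4\theta$.
\end{proof}

\end{document}
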